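\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\HS}{\mathscr H}
\newcommand{\MM}{\mathscr M}
\newcommand{\NN}{\mathscr N}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\title[First order operators on graph-like spaces]{A short proof of the
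convergence of first order operators on shrinking graph-like spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Exner and Post: on a thin graph-like
space, the operator $d+d^*$ on functions and closed $1$-forms converges to its
metric graph counterpart in generalised norm resolvent sense, with rate
$\mathrm O(\eps^{1/2})$. We read off the resolvent from the graph of $d$, and
we describe this graph by local primitives of closed forms. The only
estimates needed are the scalar Poincar\'e inequality and a trace inequality
on an interval. In particular, the proof uses no Gaffney estimate and no
elliptic regularity, and the assumptions on convexity, curvature and
$C^2$-smoothness can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A graph-like space $X_\eps$ consists of tubes of thickness $\eps$ and
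junctions of size $\eps$, glued according to a metric graph $X_0$. Its Neumann
eigenvalues tend to those of the Kirchhoff Laplacian on $X_0$, as was shown by
Kuchment and Zeng~\cite{KZ01}, Rubinstein and Schatzman~\cite{RS01}, and Exner
and Post~\cite{EP05}. Post~\cite{P06,P12} proved generalised norm resolvent
convergence, also for non-compact spaces. Resolvent estimates for larger,
resonant junctions are given in~\cite{CEK22,CW26}.

For differential forms, Egidi and Post~\cite{EgP17} studied the eigenvalues.
The operators were treated by Exner and Post~\cite{EP25}, who compare
\[
  D_\eps=\begin{pmatrix}0&d_\eps^*\\ d_\eps&0\end{pmatrix}
  \qquad\text{in}\qquad
  L^2(X_\eps)\oplus\{w\in L^2(T^*X_\eps)\mid dw=0\}
\]
with the analogous operator $D_0$ on $X_0$. The comparison uses the isometry
$J_\eps$ which extends functions and forms constantly across the tubes and by
zero to the junctions. The purpose of this note is to give an elementary proof
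of their main theorem, in the following form.

\begin{maintheorem}[convergence on abstract graph-like spaces]
\label{thm:a}
Let $(X_\eps)_{\eps\in(0,1]}$ be a uniform family of graph-like spaces with
constants $a,\beta,\lambda$ (Definitions~\ref{def:gs} and~\ref{def:unif}).
If all vertex neighbourhoods are simply connected, then
\begin{equation}\label{eq:main}
  \bigl\|(D_\eps\mp\im)^{-1}-J_\eps(D_0\mp\im)^{-1}J_\eps^*\bigr\|
  \le\delta_\eps
  :=\eps^{1/2}\Bigl(\frac{2\beta}a+2+\frac5{a^2\lambda}\Bigr)^{1/2}.
\end{equation}
In particular, $D_\eps\to D_0$ in generalised norm resolvent sense with rate
$\mathrm O(\eps^{1/2})$.
\end{maintheorem}

The operators, the identification operator and the rate are those
of~\cite{EP25}. The graph may be infinite and may have semi-infinite edges,
unbounded edge lengths and unbounded degrees. Our hypotheses are weaker than
those of~\cite{EP25}: we need no flatness, no convexity of the cross sections
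and no curvature bound, and a Lipschitz boundary suffices. Junctions with
re-entrant corners, which are excluded there, are therefore allowed.

If the space is embedded in $\R^m$, the finite tubes are shortened by a factor
$1-\eps\tau$ to make room for the junctions (Definition~\ref{def:emb}). Denote
the resulting operator by $\wt D_\eps$. Our method also gives the other main
results of~\cite{EP25}, the next one with rate $\eps$ in place of
$\eps^{1/2}$.

\begin{maintheorem}[comparison of embedded and abstract spaces]
\label{thm:b}
There is a unitary operator $U_\eps$, preserving the degree of forms, such
that
\[
  \bigl\|(\wt D_\eps\mp\im)^{-1}-U_\eps(D_\eps\mp\im)^{-1}U_\eps^*\bigr\|
  \le\delta_\eps':=(1-\eps\tau)^{-1/2}-1=\mathrm O(\eps).
\]
\end{maintheorem}

\begin{maincorollary}[convergence on embedded spaces and of the Laplacians]
\label{cor:c}
Under the hypotheses of Theorem~\ref{thm:a}, we have $\wt D_\eps\to D_0$,
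$D_\eps^2\to D_0^2$ and $\wt D_\eps^2\to D_0^2$ in generalised norm resolvent
sense with rate $\mathrm O(\eps^{1/2})$. For the squares, this holds
separately on $0$-forms and on $1$-forms.
\end{maincorollary}

The only earlier argument we know for these results is that of~\cite{EP25}.
It analyses the vector fields in $\dom d_\eps^*$ by means of their
$H^1$-regularity, Grisvard's curvature identity, Kato's inequality and a
Gaffney estimate uniform in $\eps$. It then factorises the resolvent
difference through four boundary operators, each estimated separately. None of
these steps occurs here. This also closes a gap, since the uniform Gaffney
estimate stated in the arXiv version of~\cite{EP25} fails already for a bent
strip (Appendix~\ref{app:gaffney}).

Our proof never looks at $d_\eps^*$ concretely. The resolvent of $D_\eps$ is
determined by the orthogonal projection onto the graph
$\{(u,du)\mid u\in H^1(X_\eps)\}$, so it is enough to know this subspace up to
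an angle $\mathrm O(\eps^{1/2})$. We show that each $u\in H^1(X_\eps)$ can be
written as
\[
  u=f\circ\pi+\varphi_z .
\]
Here $\pi$ collapses $X_\eps$ onto $X_0$, $f\in H^1(X_0)$, $z$ is a closed
form orthogonal to $\ran J_\eps$, and $\varphi_z$ is a small function whose
differential is almost $z$. Thus $(u,du)$ is close to
$(J_\eps f,J_\eps df+z)$, and the theorem follows.

The ingredients have well-known origins. The formula for the projection onto a
graph goes back to von Neumann and Stone~\cite{St51}; for the gap between
graphs see~\cite{CL63} and~\cite[Sec.~IV.2]{Ka76}. The extension $f\circ\pi$,
the estimate~\eqref{eq:jumps} and the correction of cross-sectional means by a
cut-off belong to the scalar theory~\cite{EP05,P06,P12}. Avoiding $d^*$ by
working with primitives is an idea from Dodziuk's eigenvalue
estimates~\cite{Do82}. Quantitative gluing of local primitives appears in
McGowan's lemma~\cite{McG93}, which is applied to graph-like manifolds
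in~\cite{EgP17}. The cochain projections of~\cite{AFW10,HNV26} are similar in
spirit. What we add is the observation that the scalar correction depends only
on $du$, hence makes sense for every closed form, and that this one
construction controls the whole resolvent of $D_\eps$. Beyond basic facts on
Hilbert and Sobolev spaces, we quote only the Poincar\'e lemma for
$L^2$-forms.

\subsection*{Structure of the article}
Section~\ref{sec:setting} contains an abstract comparison principle and the
definitions of the spaces. The main results are proved in
Section~\ref{sec:proofs}. Appendix~\ref{app:que} relates our estimates to
quasi-unitary equivalence. Appendix~\ref{app:gaffney}, on the Gaffney
estimate, is not needed for the proofs.

\section{First order operators, metric graphs and graph-like spaces}
\label{sec:setting}

\subsection{Abstract first order operators}

Let $\HS=\HS^0\oplus\HS^1$ be a Hilbert space and $d$ a closed, densely
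defined operator from $\HS^0$ to $\HS^1$. As in~\cite{P09,EP25}, its
\emph{first order operator} is the self-adjoint operator $D(u,w)=(d^*w,du)$ on
$\dom d\oplus\dom d^*$. We write $R^\pm=(D\mp\im)^{-1}$ and
\[
  \Gamma(d)=\{(u,du)\mid u\in\dom d\}\subset\HS .
\]
Let $\wt\HS$, $\wt d$, $\wt R^\pm$ be a second set of such data, and let
$J=J^0\oplus J^1\colon\HS\to\wt\HS$ be an isometry. We mostly write $J$ for
$J^0$ and $J^1$ as well. Put
\begin{equation}\label{eq:MN}
  \NN=\wt\HS^1\ominus\ran J^1,\qquad
  \MM=\{(Jf,Jdf+z)\mid f\in\dom d,\ z\in\NN\}.
\end{equation}
Thus $\MM$ is the orthogonal sum of the closed subspaces $J\Gamma(d)$ and
$0\oplus\NN$.

\begin{proposition}[comparison of graphs]\label{prp:graphs}
If there is a surjective map $\Theta\colon\MM\to\Gamma(\wt d)$ with
$\|\Theta x-x\|\le\delta\|x\|$ for all $x\in\MM$, then
$\|\wt R^\pm-JR^\pm J^*\|\le\delta$.
\end{proposition}

\begin{proof}
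Let $P$, $\wt P$, $Q$ be the orthogonal projections onto $\Gamma(d)$,
$\Gamma(\wt d)$, $\MM$. On both Hilbert spaces put $S(u,w)=(u,-\im w)$ and
$\Pi(u,w)=(0,w)$. For $W=(D-\im)(u,w)$ we have
\[
  SW=-\im(u,du)+(d^*w,-w),
\]
and the last summand is orthogonal to $\Gamma(d)$. Hence
$\im SPSW=(u,-\im\,du)$. Adding $\im\Pi W=(0,\im\,du+w)$ gives $(u,w)$, that
is,
\[
  R^+=\im(SPS+\Pi).
\]
The same formula holds for $\wt R^+$. The projection $N=\Pi(1-JJ^*)$ onto
$0\oplus\NN$ satisfies $SNS=-N$ and $JPJ^*+N=Q$. Therefore
\[
  \wt R^+-JR^+J^*=\im S(\wt P-Q)S .
\]
As $S$ is unitary and the lower sign follows by taking adjoints, it remains to
show that $\|\wt P-Q\|\le\delta$.

For $x\in\MM$ and $y=\Theta x$ we have $\dist(x,\C y)\le\delta\|x\|$. The angle
between two lines is symmetric, so also $\dist(y,\C x)\le\delta\|y\|$. Since
$\Theta$ is onto, both $(1-\wt P)Q$ and $(1-Q)\wt P$ have norm at most
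$\delta$, and so has the adjoint $\wt P(1-Q)$. Thus
\[
  \|(\wt P-Q)h\|^2=\|\wt P(1-Q)h\|^2+\|(1-\wt P)Qh\|^2
  \le\delta^2\bigl(\|(1-Q)h\|^2+\|Qh\|^2\bigr)=\delta^2\|h\|^2 .\qedhere
\]
\end{proof}

\subsection{Metric graphs and their operators}

Let $X_0$ be a connected, locally finite metric graph without loop edges, with
vertex set $V$ and edge set $E$. An edge $e$ is an interval $I_e=[0,\ell_e]$,
or $I_e=[0,\infty)$ if $\ell_e=\infty$, with coordinate $s$. The set of edges
at $v$ is $E_v$, and $\deg v=|E_v|$. We put
\[
  \HS_0^0=L^2(X_0),\qquad
  \HS_0^1=\{h\,ds\mid h\in L^2(X_0)\},\qquad
  d_0f=f'\,ds .
\]
The domain of $d_0$ is the space $H^1(X_0)$ of continuous, edgewise $H^1$
functions with $\|f\|_{H^1}^2=\|f\|^2+\|f'\|^2<\infty$. The first order
operator of $d_0$ is $D_0$.

We use the trace inequality
\begin{equation}\label{eq:trace}
  |h(0)|^2\le\frac2r\int_0^r|h|^2\,dt+r\int_0^r|h'|^2\,dt,
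  \qquad h\in H^1(0,r).
\end{equation}
To obtain it, integrate the derivative of $(1-t/r)|h(t)|^2$ and use
$2|hh'|\le|h|^2/r+r|h'|^2$.

\subsection{Graph-like spaces and their operators}

All manifolds below are Riemannian, with Lipschitz or empty boundary. We write
$|M|$ for the volume of $M$, and $\eps M$ for $M$ with all lengths multiplied
by $\eps$.

\begin{definition}[shrinking family of graph-like spaces]\label{def:gs}
Let $Y_e$ ($e\in E$) be compact connected manifolds of dimension $m-1\ge1$.
Let $X_v$ ($v\in V$) be connected manifolds of dimension $m$ such that
$\partial X_v$ contains disjoint copies of the $Y_e$, $e\in E_v$, called
\emph{faces}. For $\eps\in(0,1]$, the manifold $X_\eps$ consists of the
\emph{edge} and \emph{vertex neighbourhoods}
\[
  X_{\eps,e}=I_e\times\eps Y_e\qquad\text{and}\qquad X_{\eps,v}=\eps X_v,
\]
where the end of $X_{\eps,e}$ at $v$ is glued to the corresponding face of
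$X_{\eps,v}$.
\end{definition}

\begin{definition}[uniformity]\label{def:unif}
The family is \emph{uniform} if all $Y_e$ have the same volume $|Y|$ and there
are $a\in(0,1]$ and $\beta,\lambda\in(0,\infty)$ such that, for all $e$ and
$v$:
\begin{enumerate}
\item[(U1)] $\ell_e\ge2a$, and the faces of $X_v$ have disjoint collars in
$X_v$ isometric to $[0,a]\times Y_e$;
\item[(U2)] $|X_v|\le\beta|Y|\deg v$;
\item[(U3)] for $M=X_v$ and $M=Y_e$, every $u\in H^1(M)$ of mean zero
satisfies $\lambda\int_M|u|^2\le\int_M|du|^2$.
\end{enumerate}
\end{definition}

A family which is uniform in the sense of~\cite[Def.~2.14]{EP25} satisfies
these conditions. In the notation used there, take
\[
  a=\tfrac12\tau\min\{\ell_0,1\},\qquad
  \beta=C_{\mathrm{isoper}},\qquad
  \lambda=\min\{\lambda_2^{\mathrm{vx}},\lambda_2^{\mathrm{ed}}\}.
\]
(The collars at a vertex are understood to be disjoint there too; their
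contributions are added in~\cite[Lem.~2.15]{EP25}.) By scaling, (U3) becomes
\begin{equation}\label{eq:poincare}
  \int_{\eps M}|u|^2\le\frac{\eps^2}\lambda\int_{\eps M}|du|^2
  \qquad\text{if }\int_{\eps M}u=0 .
\end{equation}

\emph{We divide the volume measures of $X_\eps$ and of the cross sections by
the constant $\eps^{m-1}|Y|$.} This changes none of the operators on $X_\eps$.
Each cross section now has mass $1$, and $X_{\eps,v}$ has mass at most
$\eps\beta\deg v$. We put
\[
  \HS_\eps^0=L^2(X_\eps),\qquad
  \HS_\eps^1=\{w\in L^2(T^*X_\eps)\mid dw=0\},\qquad
  d_\eps u=du\quad\text{for }u\in H^1(X_\eps),
\]
where $dw=0$ is meant in the sense of distributions in the interior. The first
order operator of $d_\eps$ is $D_\eps$.

\subsubsection*{Local primitives}
The Poincar\'e lemma states that a closed $L^2$-form of degree $1$ on a
bounded, simply connected Lipschitz domain in $\R^m$ is the differential of an
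$H^1$-function~\cite[Thm.~6.17-4]{Ci13}. Hence $w\in L^2(T^*X_\eps)$ is closed
if and only if it has an $H^1$-primitive near each point of $X_\eps$, boundary
points included.

Let the \emph{star} $\Omega_v$ be the union of $X_{\eps,v}$ and the adjacent
edge neighbourhoods, with their far ends removed. It is open in $X_\eps$ and
has $X_{\eps,v}$ as a deformation retract. Local primitives differ by
constants. So if $X_v$ is simply connected, each $w\in\HS^1_\eps$ has a
primitive $u$ on all of $\Omega_v$, which is $H^1$ on compact subsets and on
$X_{\eps,v}$.\footnote{The last statement holds even if $X_v$ is not compact.
Apply~\eqref{eq:poincare} to the truncations of $\operatorname{Re}u$ and
$\operatorname{Im}u$, minus their means. Fatou's lemma gives
$\iint|u(x)-u(y)|^2<\infty$ over $X_{\eps,v}\times X_{\eps,v}$, so
$u\in L^2(X_{\eps,v})$, the volume being finite.}

\subsubsection*{Embedded spaces}

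\begin{definition}[shortened graph-like space]\label{def:emb}
Let $\tau\in(0,1]$ and $\eps\tau<1$. The space $\wt X_\eps$ is built like
$X_\eps$, with each finite length $\ell_e$ replaced by $(1-\eps\tau)\ell_e$.
We define $\wt\HS_\eps$, $\wt d_\eps$ and $\wt D_\eps$ on it as above.
\end{definition}

The embedded graph-like spaces of~\cite[Def.~2.20]{EP25} are of this form. The
embedding itself plays no role for us.

\section{Proof of the main results}
\label{sec:proofs}

\subsection{Identification operators and the proof of Theorem~\ref{thm:a}}

We assume the hypotheses of Theorem~\ref{thm:a}. Let $\pi\colon X_\eps\to X_0$
map $X_{\eps,v}$ to $v$ and $(s,y)\in X_{\eps,e}$ to $s\in I_e$. Define
$J=J_\eps=J^0\oplus J^1$ by
\[
  J^0f=f_e(s),\quad J^1(h\,ds)=h_e(s)\,ds\quad\text{on }X_{\eps,e},
  \qquad
  J^0f=0,\quad J^1(h\,ds)=0\quad\text{on }X_{\eps,v}.
\]
If $f$ is continuous and edgewise $H^1$, then $f\circ\pi$ has no jump at the
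faces, so
\begin{equation}\label{eq:commute}
  d(f\circ\pi)=J(f'\,ds).
\end{equation}
Every form on $X_0$ is locally of the form $f'\,ds$. Hence $J^1$ takes values
in the closed forms, and $J\colon\HS_0\to\HS_\eps$ is an isometry. Let $\av$
denote the mean over a cross section. The space $\NN$ of~\eqref{eq:MN} is then
\[
  \NN=\{z\in\HS_\eps^1\mid \av z(\partial_s)=0
  \text{ almost everywhere on each edge}\}.
\]

\begin{lemma}[functions from the metric graph]\label{lem:pullback}
The map $f\mapsto f\circ\pi$ sends $H^1(X_0)$ onto
$\{u\in H^1(X_\eps)\mid du\in\ran J^1\}$, and
\[
  \|f\circ\pi-Jf\|^2\le\eps\,\frac{2\beta}a\,\|f\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
The left hand side is at most $\eps\beta\sum_v|f(v)|^2\deg v$. The estimate
follows from~\eqref{eq:trace} with $r=a$, applied at each end of each edge.
Together with~\eqref{eq:commute}, it shows that $f\circ\pi$ lies in the stated
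set.

Conversely, let $u\in H^1(X_\eps)$ and $du\in\ran J^1$. By connectedness, $u$
is constant on each vertex neighbourhood and depends only on $s$ on each edge
neighbourhood. Its traces agree at the faces, so $u=f\circ\pi$ with $f$
continuous, and $\|f\|_{H^1}\le\|u\|_{H^1}$.
\end{proof}

\begin{lemma}[small approximate primitives]\label{lem:primitive}
For each $z\in\NN$ there is $\varphi_z\in H^1(X_\eps)$ such that
$d\varphi_z-z\in\ran J^1$ and
\[
  \|\varphi_z\|^2+\|d\varphi_z-z\|^2
  \le\eps\Bigl(2+\frac5{a^2\lambda}\Bigr)\|z\|^2 .
\]
\end{lemma}

\begin{proof}
Let $u_v$ be the primitive of $z$ on $\Omega_v$ with mean zero on
$X_{\eps,v}$. For $e\in E_v$, the collar and the edge neighbourhood form one
cylinder. Let $t=t_{v,e}$ be its longitudinal coordinate, with
$-\eps a\le t\le0$ on the collar and $t\ge0$ on $X_{\eps,e}$. For $t>0$ we have
$(\av u_v)'=\av z(\partial_t)=0$, so $\av u_v$ equals a constant $c_{v,e}$ for
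$t\ge0$. Apply~\eqref{eq:trace} with $r=\eps a$ to $\av u_v$ on each collar.
By Cauchy--Schwarz on the cross sections and then by~\eqref{eq:poincare},
\begin{equation}\label{eq:jumps}
  \sum_{e\in E_v}|c_{v,e}|^2
  \le\frac2{\eps a}\int_{X_{\eps,v}}|u_v|^2+\eps a\int_{X_{\eps,v}}|z|^2
  \le\eps\Bigl(\frac2{a\lambda}+a\Bigr)\int_{X_{\eps,v}}|z|^2 .
\end{equation}

Put $\psi=u_v$ on $X_{\eps,v}$ and $\psi=u_v-c_{v,e}$ on $X_{\eps,e}$. The
latter is the unique primitive of $z$ on $X_{\eps,e}$ with vanishing
cross-sectional means, so both endpoints of $e$ give the same function.
Using~\eqref{eq:poincare} on each vertex neighbourhood and on almost every
cross section, we get
\begin{equation}\label{eq:psi}
  \|\psi\|^2\le\frac{\eps^2}\lambda\|z\|^2 .
\end{equation}

The function $\psi$ jumps by the constant $c_{v,e}$ at each face. We remove
these jumps by setting
\[
  \varphi_z=\psi+Jg,\qquad\text{where}\qquad
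  g_e=\sum_{v\colon e\in E_v}c_{v,e}\max\{1-t_{v,e}/a,\,0\}.
\]
Then $\varphi_z$ is locally $H^1$ and $d\varphi_z=z+J(g'\,ds)$, with $g'$ taken
edge by edge. Since $\psi\perp Jg$ and $\ell_e\ge2a$,
\[
  \|\varphi_z\|^2+\|d\varphi_z-z\|^2
  =\|\psi\|^2+\|g\|^2+\|g'\|^2
  =\|\psi\|^2+\Bigl(\frac a3+\frac1a\Bigr)
   \sum_{v\in V}\sum_{e\in E_v}|c_{v,e}|^2 .
\]
Now insert~\eqref{eq:jumps} and~\eqref{eq:psi}, and use $a/3+1/a\le2/a$ and
$\eps^2\le\eps/a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
For $x=(Jf,Jd_0f+z)\in\MM$ put
\[
  \Theta x=(u,du),\qquad\text{where}\qquad u=f\circ\pi+\varphi_z .
\]
We have $\|x\|^2=\|f\|_{H^1}^2+\|z\|^2$ and, by~\eqref{eq:commute},
\[
  \Theta x-x=(f\circ\pi-Jf,\,0)+(\varphi_z,\,d\varphi_z-z).
\]
The two lemmata and Cauchy--Schwarz give $\|\Theta x-x\|\le\delta_\eps\|x\|$.

To see that $\Theta$ maps onto $\Gamma(d_\eps)$, take $u\in H^1(X_\eps)$ and
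let $z$ be the orthogonal projection of $du$ onto $\NN$. Then
\[
  d(u-\varphi_z)=(du-z)-(d\varphi_z-z)\in\ran J^1,
\]
so $u-\varphi_z=f\circ\pi$ with $f\in H^1(X_0)$ by Lemma~\ref{lem:pullback}.
Proposition~\ref{prp:graphs} now gives~\eqref{eq:main}, and the last assertion
follows from Lemma~\ref{lem:que}.
\end{proof}

\subsection{Proof of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Put $\theta=1-\eps\tau$. As in~\cite{EP25}, let
$\Phi\colon\wt X_\eps\to X_\eps$ be given by $(s,y)\mapsto(s/\theta,y)$ on the
finite edge neighbourhoods and by the identity elsewhere. Let $T$ be the
pull-back of functions and forms by $\Phi$. Since $\Phi$ is bi-Lipschitz, $T$
and $T^{-1}$ preserve $H^1$, locally and globally, and commute with $d$ on
functions. Hence $T$ maps $\HS_\eps$ bijectively onto $\wt\HS_\eps$, and
$\Gamma(d_\eps)$ onto $\Gamma(\wt d_\eps)$.

On a finite edge neighbourhood, $T$ multiplies the squared norms of functions
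and of transversal components by $\theta$, and those of longitudinal
components by $\theta^{-1}$. Thus $\theta^{1/2}\le|T|\le\theta^{-1/2}$, where
$|T|=(T^*T)^{1/2}$. The operator $U_\eps=T|T|^{-1}$ is unitary and preserves
the degree, and
\[
  \|TU_\eps^*-1\|=\bigl\||T|-1\bigr\|\le\theta^{-1/2}-1 .
\]
Apply Proposition~\ref{prp:graphs} with $J=U_\eps$,
$\MM=U_\eps\Gamma(d_\eps)$ and $\Theta=TU_\eps^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:c}]
By Theorems~\ref{thm:a} and~\ref{thm:b}, estimate~\eqref{eq:main} holds for
$\wt D_\eps$ with the isometry $U_\eps J_\eps$ and the bound
$\delta_\eps+\delta_\eps'$. Since $(D^2+1)^{-1}=(R^+-R^-)/(2\im)$, the same
bounds hold for the resolvents of the squares at $-1$. These resolvents and
the isometries preserve the degree. Lemma~\ref{lem:que} completes the proof.
\end{proof}

\appendix

\section{Quasi-unitary equivalence}
\label{app:que}

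We recall the notion of convergence used in~\cite[App.~A]{EP25}, which goes
back to~\cite{P06}.

\begin{definition}[generalised norm resolvent convergence]
Two self-adjoint operators in $\HS$ and $\wt\HS$ are
\emph{$\delta$-quasi-unitarily equivalent} if there is a contraction
$J\colon\HS\to\wt\HS$ with
\begin{equation}\label{eq:que}
  \|(1-J^*J)R\|\le\delta,\qquad
  \|(1-JJ^*)\wt R\|\le\delta,\qquad
  \|\wt RJ-JR\|\le\delta .
\end{equation}
Here $R$ and $\wt R$ are the resolvents at $\pm\im$, or at $-1$ in the case of
Laplacians. A family of operators converges in \emph{generalised norm
resolvent sense} with rate $\delta_\eps\to0$ if its members are
$\delta_\eps$-quasi-unitarily equivalent to the limit.
\end{definition}

\begin{lemma}\label{lem:que}
If $J$ is an isometry and $B=\wt R-JRJ^*$ has norm at most $\delta$,
then~\eqref{eq:que} holds.
\end{lemma}

\begin{proof}
The three operators in~\eqref{eq:que} are $0$, $(1-JJ^*)B$ and $BJ$.
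\end{proof}

\section{On the uniform Gaffney estimate}
\label{app:gaffney}

According to~\cite[Thm.~2.10]{EP25}, one has
\begin{equation}\label{eq:gaffney}
  \|\nabla w\|^2\le C\bigl(\|w\|^2+\|d_\eps^*w\|^2\bigr),
  \qquad w\in\dom d_\eps^*,
\end{equation}
with $C$ independent of $\eps$, whenever the non-convex part of the boundary
lies in an $\eps$-homothetic piece of the space. The derivation gives all
three terms the same scaling. However, for a fixed $1$-form on $\eps M$ with
the unnormalised measure, $\|w\|^2$ scales like $\eps^{m-2}$ and the other two
terms scale like $\eps^{m-4}$. For example, on the annulus $\eps\le r\le2\eps$
the angular form $w=d\vartheta$ is closed, divergence free and tangential,
while $|\nabla w|=\sqrt2\,|w|/r$.

The estimate fails for graph-like spaces as well. Let $X_\eps\subset\R^2$ be a
smooth strip of width $\eps$ with a single right-angled bend of size $\eps$.
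Then $X_0\cong\R$, and we let $\partial_s$ be the first coordinate vector for
$s<0$ and the second for $s>0$. Fix $h\in C_{\mathrm c}^\infty(\R)$ with
$h(0)=1$ and put
\[
  (u_\eps,w_\eps)=(D_\eps-\im)^{-1}J_\eps(D_0-\im)(0,h\,ds).
\]
Then $\|w_\eps\|^2+\|d_\eps^*w_\eps\|^2$ is bounded, and
$\|w_\eps-J_\eps(h\,ds)\|\to0$ by Theorem~\ref{thm:a}. So the first Cartesian
component $q_\eps$ of $w_\eps$ satisfies
$\|q_\eps-J_\eps(h\mathbf 1_{s<0})\|\to0$.

If~\eqref{eq:gaffney} held, $q_\eps$ would be bounded in $H^1(X_\eps)$. Write
$(q_\eps,dq_\eps)=\Theta x_\eps$ as in the proof of Theorem~\ref{thm:a}. For
small $\eps$ we have $\|x_\eps\|\le(1-\delta_\eps)^{-1}\|q_\eps\|_{H^1}$. This
yields functions $f_\eps$, bounded in $H^1(\R)$, with
$\|q_\eps-J_\eps f_\eps\|\to0$. Their $L^2$-limit $h\mathbf 1_{s<0}$ would then
lie in $H^1(\R)$, although it jumps at $0$. Hence no $\eps$-independent
constant exists in~\eqref{eq:gaffney}. The main results of~\cite{EP25} remain
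true, by Section~\ref{sec:proofs}.

\end{document}
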